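\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ini}{in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Total positivity and Pl\"ucker positivity in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
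A real partial flag variety $G/P$ has a totally nonnegative part, defined by Lusztig, and a Pl\"ucker-nonnegative part, where all generalized Pl\"ucker coordinates are nonnegative. Bloch and Karp (2023) proved that in type $A$ these agree exactly when the ranks of the flag are consecutive. We decide when they agree for every simple group, and more generally for every indecomposable symmetrizable Kac--Moody group. Just one new family occurs: the complete flag varieties of type $C$. For strict positivity the answer is different. In finite type, the totally positive and Pl\"ucker-positive parts agree if and only if $P$ is a Borel subgroup or $G/P$ is of type $A$ with consecutive ranks. The same condition decides when the cell and matroid decompositions coincide. We also show that in every type, a complete flag is totally nonnegative if and only if it is Pl\"ucker nonnegative and its Coxeter matroid is a Bruhat interval. Finally, we refine the theorem of Bloch and Karp to a pattern-avoidance criterion for individual Schubert cells.
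\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\noindent Lusztig \cite{L94,L98} defined total positivity for a split semisimple group $G$ and its partial flag varieties $G/P$ by means of parametrizations. For the group itself, Fomin and Zelevinsky \cite{FZ} found a description by inequalities: an element is totally nonnegative precisely when all of its generalized minors are nonnegative, and likewise for strict positivity. On $G/P$, the role of the generalized minors is played by the generalized Pl\"ucker coordinates. Bloch and Karp \cite{BK} determined when these coordinates describe total positivity in type $A$, and raised the problem for other types \cite[Section 1.5]{BK}. In this paper we solve it.

\subsection{Total nonnegativity vs.\ Pl\"ucker nonnegativity}
Let $G$ be a split, simply connected, symmetrizable Kac--Moody group over $\R$, whose Dynkin diagram is connected and has vertex set $I$. In finite type, $G$ is a simple algebraic group. Fix a nonempty subset $K\subseteq I$, let $P$ be the standard parabolic subgroup whose Levi factor has simple roots indexed by $J:=I\setminus K$, and put $X:=G/P$. When $K=I$ we obtain the \emph{complete flag variety} $\cB=G/B$.

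For $k\in K$, a flag $F\in X$ determines a line in the representation with fundamental highest weight $\omega_k$. Its coordinates $\Delta_\gamma(F)$ along the extremal weight vectors, indexed by $\gamma$ in the Weyl group orbit $W\omega_k$, are the \emph{(generalized) Pl\"ucker coordinates} of $F$. For $\SL_n$ they are the usual ones. Let $X^{\Delta\ge0}$ be the set where they are all nonnegative, up to a scalar for each $k$. It contains Lusztig's totally nonnegative part $X^{\ge0}$. Our main result says when the two are equal:

\begin{thm}\label{thm_nonnegative}
We have $X^{\ge0}=X^{\Delta\ge0}$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ has type $A_n$ and $K$ consists of consecutive integers; or
\item $G$ has type $C_n$ and $K=I$.
\end{enumerate}
In particular, equality never holds when $G$ has infinite type.
\end{thm}

Here $B_2=C_2$ and $D_3=A_3$. Thus the nonnegativity theorem of Fomin and Zelevinsky fails to descend even to the complete flag variety, except in types $A$ and $C$. The counterexamples in $\cB$ lie on torus-stable curves.

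\subsection{Strict positivity and the matroid decomposition}
In finite type there are also a totally positive part $X^{>0}$ and a Pl\"ucker-positive part $X^{\Delta>0}$. Moreover, $X^{\ge0}$ carries the cell decomposition of Lusztig and Rietsch, as well as the \emph{matroid decomposition}, which records the Pl\"ucker coordinates that vanish.

\begin{thm}\label{thm_positive}
Let $G$ have finite type. Then the following are equivalent:
\begin{enumerate}
\item\label{pos_equal} $X^{>0}=X^{\Delta>0}$;
\item\label{pos_signs} whether a flag lies in $X^{\ge0}$ depends only on the signs ($+$, $0$, or $-$) of its Pl\"ucker coordinates;
\item\label{pos_cells} the cell decomposition of $X^{\ge0}$ equals its matroid decomposition; and
\item\label{pos_list} $K=I$, or $G$ has type $A_n$ and $K$ consists of consecutive integers.
\end{enumerate}
\end{thm}

In type $A$, the strict and nonstrict questions are equivalent \cite[Theorem 1.1]{BK}. Theorems \ref{thm_nonnegative} and \ref{thm_positive} show that in general they are not. In every finite type other than $A$ and $C$, the set $\cB^{\Delta\ge0}$ is strictly larger than the closure of $\cB^{\Delta>0}$.

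Both theorems rely on the following criterion, which identifies what must be added to Pl\"ucker nonnegativity on $\cB$. The \emph{Coxeter matroid} of $F\in X$ is
$$
M(F):=\{u\in W:\Delta_{u\omega_k}(F)\ne0\text{ for all }k\in K\}.
$$
We write $T_{>0}$ for the identity component of the maximal torus $T$.

\begin{thm}\label{thm_criterion}
Let $G$ have any type, finite or infinite. For $F\in\cB$, the following are equivalent:
\begin{enumerate}
\item\label{crit_tnn} $F$ is totally nonnegative;
\item\label{crit_interval} $F$ is Pl\"ucker nonnegative and $M(F)$ is a Bruhat interval; and
\item\label{crit_curves} every point in the closure of $T_{>0}\cdot F$ which lies on a $T$-stable curve is totally nonnegative.
\end{enumerate}
\end{thm}

\subsection{Schubert cells}
In type $A$ we can also say on which Schubert cells the two notions differ. Let $W^J$ be the set of minimal-length representatives of $W/W_J$.

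\begin{thm}\label{thm_schubert}
Let $G=\SL_n$ and $w\in W^J$. Then every Pl\"ucker-nonnegative flag in $BwP/P$ is totally nonnegative if and only if there are no $j\in J$, $a<j$, and $b>j+1$ such that
\begin{equation}\label{pattern}
w(b)<w(j)<w(j+1)<w(a).
\end{equation}
\end{thm}

If $K$ is an interval, then no $w\in W^J$ contains the pattern \eqref{pattern}. Otherwise, the longest element of $W^J$ does. Hence Theorem \ref{thm_schubert} refines the theorem of Bloch and Karp.

\subsection{History}
The type $A$ cases of Theorems \ref{thm_nonnegative} and \ref{thm_positive} are due to Bloch and Karp \cite{BK}. For complete flags see also Boretsky \cite{Bor}, and for earlier work on Grassmannians see \cite[Section 1.4]{BK}. For $K=I$ in finite type, statement \ref{pos_equal} of Theorem \ref{thm_positive} follows from the positivity criteria of Berenstein and Zelevinsky \cite{BZ}, and statement \ref{pos_cells} from work of Tsukerman and Williams \cite[Section 7]{TW}. Chevalier \cite[Section 10]{Che} showed that \ref{pos_equal} fails for $\Fl_{1,3;4}$ and for the quadric of type $D_4$.

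The closest later work is that of Barkley, Boretsky, Eur, and Gao \cite{BBEG}. They embed isotropic flag varieties in flag varieties of type $A$, and use \emph{all} the resulting minors. In types $C_n$ ($n\ge2$) and $B_n$ ($n\ge3$), they prove that these minors describe total positivity exactly when $K=\{k,k+1,\dots,n\}$ for some $k$. They also explain why their method does not extend to type $D$. Their coordinates differ from ours, which are intrinsic to $G$. For complete flags of type $C_n$, Theorem \ref{thm_nonnegative} strengthens their result: it suffices to test the $3^n-1$ minors whose row sets contain no pair $\{p,2n+1-p\}$. A different description of total positivity, using all canonical basis coordinates in a sufficiently large representation, is due to Lusztig \cite[Theorem 3.4]{L98}.

Several of our tools have precedents. Reading off vertices of a moment polytope along a reduced word is familiar from the strata of Gelfand and Serganova \cite{GS} and from Kamnitzer's work on MV polytopes \cite{Kam}. The sets used in the proof of Proposition \ref{path} are variants of Deodhar's strata \cite{Deo,MR}. Recognizing a totally positive part as a connected component is an idea of Lusztig and Rietsch \cite{L98,L19,R99}. The link between cells with equal matroids and the failure of Pl\"ucker positivity appears in \cite[Section 5.3]{BK}.

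\subsection{Further directions}
Statements \ref{pos_signs} and \ref{pos_cells} of Theorem \ref{thm_positive} make sense in infinite type. They hold there when $K=I$, by Theorem \ref{thm_criterion} and Lemma \ref{cell_matroid}, but we do not classify the other $K$ for which they hold. We also leave open the analogue of Theorem \ref{thm_schubert} in other types.

\subsection{Outline}
Section \ref{sec_background} contains background. We prove Theorem \ref{thm_criterion} in Section \ref{sec_curves}, and study Pl\"ucker-nonnegative curves in Section \ref{sec_balanced}. Theorems \ref{thm_nonnegative} and \ref{thm_positive} are proved in Section \ref{sec_partial}, and Theorem \ref{thm_schubert} in Section \ref{sec_schubert}.

\section{Background}\label{sec_background}

\noindent In this section we fix conventions and state the results on total positivity that we use. General references are \cite{BB,Kac,Kum}. All groups and varieties are identified with their real points.

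\subsection{Notation}
We take $G$ to be the minimal Kac--Moody group, so that $X$ is the union of its finite-dimensional Schubert varieties. We fix $B=TU$, $B^-=TU^-$, and a pinning $\phi_i:\SL_2\to G$ for $i\in I$. The simple roots $\alpha_i$ are linearly independent, and the characters $\omega_i$ of $T$ satisfy $\pair{\omega_i}{\alpha_j^\vee}=\delta_{ij}$. Let $Q^\vee$ be the coroot lattice, put $\rho:=\sum_i\omega_i$, and fix $\rho^\vee\in\operatorname{Lie}T$ with $\pair{\alpha_i}{\rho^\vee}=1$ for all $i$. By a \emph{root} we always mean a real root. Each root $\beta$ has a reflection $s_\beta$, a root subgroup $U_\beta\cong\R$, and a subgroup $G_\beta:=\langle U_\beta,U_{-\beta}\rangle\cong\SL_2$. We write $\le$ for the Bruhat order and $\ell$ for the length function on $W$.

Put
$$
x_i(t):=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
y_i(t):=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
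\ol{s_i}:=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
For a reduced word $w=s_{i_1}\cdots s_{i_m}$, the \emph{Tits lift} $\ol w:=\ol{s_{i_1}}\cdots\ol{s_{i_m}}$ depends only on $w$. These lifts generate an extension of $W$ by $H:=\{\nu(-1):\nu\in Q^\vee\}\subseteq T$. An element $h\in H$ is trivial if and only if $\omega_i(h)=1$ for all $i$.

\subsection{Pl\"ucker coordinates and torus limits}
Let $V_i$ be the irreducible module with highest weight $\omega_i$ and highest weight vector $\eta_i$. For $\gamma=u\omega_i$, the vector $\eta_\gamma:=\ol u\eta_i$ depends only on $\gamma$, and spans its weight space.

\begin{defn}
Let $F=gP\in X$, $k\in K$, and $\gamma\in W\omega_k$. The \emph{Pl\"ucker coordinate} $\Delta_\gamma(F)$ is the coefficient of $\eta_\gamma$ in the weight decomposition of $g\eta_k$. For each $k$, these numbers are defined up to a common nonzero scalar. We call $F$ \emph{Pl\"ucker nonnegative} (respectively, \emph{Pl\"ucker positive}) if the scalars can be chosen to make all of them nonnegative (respectively, positive).
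\end{defn}

For $\tau\in\operatorname{Lie}T$ and $F=gB\in\cB$, let $\ini_\tau(F):=\lim_{t\to+\infty}\exp(t\tau)F$. This flag is obtained by keeping, in each $g\eta_i$, only the weight components on which $\tau$ is largest. For $z\in W$, put $U^z:=\ol zU^-\ol z^{-1}$. An element of $U^z$ changes a weight vector only by terms on which $z\rho^\vee$ is strictly smaller. By the Birkhoff decomposition, there is a unique $\mu_z(F)\in W$ such that
$$
F\in U^z\mu_z(F)B/B.
$$
Let $\pi:\cB\to X$ be the projection, and let $R_{v,w}:=(B^-vB/B)\cap(BwB/B)$.

\begin{lem}\label{vertices}
Let $F\in\cB$ and $z\in W$.
\begin{enumerate}
\item\label{vert_max} $\mu_z(F)$ is the unique $u\in M(F)$ maximizing $\pair{u\rho}{z\rho^\vee}$.
\item\label{vert_proj} $M(\pi F)=M(F)W_J$. For $\gamma\in W\omega_i$, we have $\Delta_\gamma(F)\ne0$ if and only if $\gamma\in M(F)\omega_i$.
\item\label{vert_interval} If $F\in R_{v,w}$, then $\mu_e(F)=v$, $\mu_w(F)=w$, and $M(F)\subseteq[v,w]$.
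\end{enumerate}
\end{lem}

\begin{proof}
Write $F=g\ol\mu B$ with $\mu=\mu_z(F)$ and $g\in U^z$. Among the weights occurring in $g\ol\mu\eta_i$, the weight $\mu\omega_i$ is the unique one maximizing $z\rho^\vee$. This proves \ref{vert_max}, and shows that $\ini_{z\rho^\vee}(F)=\mu B$. Among all weights of $V_i$, the unique one maximizing $z\rho^\vee$ is $z\omega_i$. Hence $\Delta_{z\omega_i}(F)\ne0$ if and only if $\mu\omega_i=z\omega_i$, which gives \ref{vert_proj}.

In \ref{vert_interval}, the equality $\mu_e(F)=v$ holds by definition, and $\mu_w(F)=w$ because $BwB\subseteq\ol wU^-B$. If $z\in M(F)$ then $\mu_z(F)=z$, so $zB$ is a torus limit of $F$. It therefore lies in the closure of $R_{v,w}$, whence $v\le z\le w$.
\end{proof}

By \ref{vert_proj}, the matroid decomposition of $X^{\ge0}$ is its partition according to the value of $M$.

\subsection{Total positivity}
Let $U^-_{\ge0}$ be the monoid generated by the $y_i(t)$ with $t\ge0$. The \emph{totally nonnegative part} $X^{\ge0}$ is the closure of $U^-_{\ge0}P/P$. Both $X^{\ge0}$ and $X^{\Delta\ge0}$ are closed and $T_{>0}$-stable. For $v\le w$, put $C_{v,w}:=R_{v,w}\cap\cB^{\ge0}$.

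The following theorem collects results of Lusztig, Rietsch, and Tsukerman and Williams in finite type \cite{L98,R99,R06,TW}, and of Bao and He in general \cite[Theorems A and B, Section 5]{BH}.

\begin{thm}\label{cells}
Let $v\le w$ in $W$.
\begin{enumerate}
\item\label{cells_component} $C_{v,w}$ is a cell and a connected component of $R_{v,w}$. Its closure is the union of the $C_{v',w'}$ with $v\le v'\le w'\le w$.
\item\label{cells_chart} $C_{v,w}\subseteq\ol uU^-B/B$ for all $u\in[v,w]$.
\item\label{cells_partial} $X^{\ge0}$ is the disjoint union of the cells $C^K_{v,w}:=\pi(C_{v,w})$, over all $w\in W^J$ and $v\le w$. In finite type, $X^{>0}=C^K_{e,w}$, where $w$ is the longest element of $W^J$.
\end{enumerate}
\end{thm}

For $w\in W^J$, the map $\pi$ restricts to a homeomorphism $BwB/B\to BwP/P$. By \ref{cells_partial}, it identifies the totally nonnegative points of these two Schubert cells. We record a well-known consequence of Theorem \ref{cells}.

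\begin{lem}\label{cell_matroid}
Every $F\in C^K_{v,w}$ is Pl\"ucker nonnegative, and satisfies $M(F)=[v,w]W_J$.
\end{lem}

\begin{proof}
The formula follows from Theorem \ref{cells}\ref{cells_chart} and Lemma \ref{vertices}. For the signs, by projecting and taking closures it suffices to treat the cells $C_{e,w}\subseteq\cB$. For $u\le w$, the function $\Delta_{u\omega_i}/\Delta_{\omega_i}$ has no zero on the connected set $C_{e,w}$. If $u=s_{i_1}\cdots s_{i_m}$ is reduced, then the closure of $C_{e,w}$ contains $y_{i_1}(1)\cdots y_{i_m}(1)B$. The function equals $1$ there, by induction on $m$. So it is positive on $C_{e,w}$.
\end{proof}

We will also use the theorem that we are generalizing.

\begin{thm}[{Bloch and Karp \cite[Theorems 1.1 and 1.2]{BK}}]\label{typeA}
If $G$ has type $A_n$ and $K$ consists of consecutive integers, then $X^{\ge0}=X^{\Delta\ge0}$, and the cell and matroid decompositions of $X^{\ge0}$ are equal.
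\end{thm}

\section{Complete flags vs.\ torus-stable curves}\label{sec_curves}

\noindent In this section we prove Theorem \ref{thm_criterion}. We first treat flags lying on $T$-stable curves, and then reduce to that case in Proposition \ref{path}.

\begin{defn}
An \emph{edge} is a pair $(u,u')$ in $W$ with $u<u'=us_\beta$ for a positive root $\beta$. It is a \emph{cover} if $\ell(u')=\ell(u)+1$, and it is \emph{balanced} if
$$
\ol u^{-1}\ol{u'}\in G_\beta.
$$
The corresponding \emph{$T$-stable curve} is $E(u,u'):=\ol uG_\beta B/B\cong\mathbb{P}^1(\R)$. Its points other than $uB$ and $u'B$ are called \emph{interior}. They form two open \emph{arcs}.
\end{defn}

\begin{lem}\label{curves}
Let $(u,u')$ be an edge.
\begin{enumerate}
\item\label{curves_tnn} If an interior point of $E(u,u')$ is totally nonnegative, then $(u,u')$ is a cover.
\item\label{curves_plucker} Some interior point of $E(u,u')$ is Pl\"ucker nonnegative if and only if $(u,u')$ is balanced. In that case, such points form exactly one of the two arcs.
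\end{enumerate}
Moreover, $M(F)=\{u,u'\}$ for every interior point $F$.
\end{lem}

\begin{proof}
Write $\beta=z\alpha_j$, and let $y_\beta(t)$ and $n_\beta$ be the conjugates of $y_j(t)$ and $\ol{s_j}$ by $\ol z$. The interior points are $F=\ol uy_\beta(t)B$ with $t\ne0$. Putting $m_i:=\pair{\omega_i}{\beta^\vee}\ge0$, we have
$$
y_\beta(t)\eta_i=\eta_i+\dots+t^{m_i}n_\beta\eta_i,
$$
with terms of weights $\omega_i,\omega_i-\beta,\dots,\omega_i-m_i\beta$. Hence $u,u'\in M(F)$, and $M(F)\rho$ lies on the segment from $u\rho$ to $u'\rho$. The invariant quadratic form is constant on $W\rho$ and strictly convex along this segment, so $M(F)=\{u,u'\}$. If $F$ is totally nonnegative, this set is a Bruhat interval by Lemma \ref{cell_matroid}. This proves \ref{curves_tnn}.

Now write $\ol un_\beta=\ol{u'}h$ with $h\in H$. The only nonzero Pl\"ucker coordinates of $F$ are $\Delta_{u\omega_i}=1$ and $\Delta_{u'\omega_i}=t^{m_i}\omega_i(h)$ for $i\in I$ (these coincide when $m_i=0$). So $F$ is Pl\"ucker nonnegative if and only if $h=\beta^\vee(\operatorname{sign}t)$. The edge is balanced if and only if $h$ lies in $H\cap G_\beta=\{1,\beta^\vee(-1)\}$. Since $\beta^\vee(-1)\ne1$, we obtain \ref{curves_plucker}.
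\end{proof}

\begin{lem}\label{walls}
Let $z<zs_i$ in $W$, and put $\gamma:=z\alpha_i$ and $\tau:=z\rho^\vee+zs_i\rho^\vee$. The map $\ini_\tau$ is invariant under $U^z\cap U^{zs_i}$, and commutes with $G_\gamma$. For $F\in\cB$, put $\mu:=\mu_z(F)$ and $\mu':=\mu_{zs_i}(F)$. Then $\ini_\tau(F)\in U_\gamma\mu'B/B$, and either
\begin{enumerate}
\item $\mu=\mu'$ and $\ini_\tau(F)=\mu B$; or
\item $\mu<\mu'=s_\gamma\mu$ and $\ini_\tau(F)$ is an interior point of $E(\mu,\mu')$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $N:=U^z\cap U^{zs_i}$ changes a weight vector only by terms on which $\tau$ is smaller, and $\pair\gamma\tau=0$. This gives the first assertion. Since $U^z=NU_{-\gamma}$ and $U^{zs_i}=NU_\gamma$, the flag $\ini_\tau(F)$ lies in both $U_{-\gamma}\mu B/B$ and $U_\gamma\mu'B/B$. If it is $T$-fixed, it equals both $\mu B$ and $\mu'B$. Otherwise $U_{-\gamma}$ moves $\mu B$ and $U_\gamma$ moves $\mu'B$, so $\mu<s_\gamma\mu$ and $s_\gamma\mu'<\mu'$. As $\mu B$ and $\mu'B$ lie in the same $G_\gamma$-orbit, we get $\mu'=s_\gamma\mu$.
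\end{proof}

Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$, and put
$$
z_k:=s_{i_1}\cdots s_{i_k},\qquad \gamma_k:=z_{k-1}\alpha_{i_k},\qquad \tau_k:=z_{k-1}\rho^\vee+z_k\rho^\vee.
$$
For $F\in BwB/B$, write $\mu_k(F):=\mu_{z_k}(F)$ and $F^{(k)}:=\ini_{\tau_k}(F)$.

\begin{prop}\label{path}
A flag $F\in BwB/B$ is totally nonnegative if and only if for $1\le k\le m$, the flag $F^{(k)}$ is Pl\"ucker nonnegative and $\mu_k(F)$ equals or covers $\mu_{k-1}(F)$.
\end{prop}

\begin{proof}
If $F$ is totally nonnegative, then so is each $F^{(k)}$, and the conditions follow from Lemmas \ref{walls} and \ref{curves}. Conversely, suppose that $F\in R_{v,w}$ satisfies the conditions, and put $\mu_k:=\mu_k(F)$. Then $\mu_0=v$ and $\mu_m=w$.

We first show that $v$ determines the sequence $(\mu_k)$; compare \cite[Lemma 3.5]{MR}. Put $p_k:=z_k^{-1}\mu_k$, so that $p_0=v$ and $p_m=e$. If $\mu_k=\mu_{k-1}$, then $p_k=s_{i_k}p_{k-1}$. Otherwise $\mu_k=s_{\gamma_k}\mu_{k-1}>\mu_{k-1}$. In that case $p_k=p_{k-1}$, and $s_{i_k}p_{k-1}>p_{k-1}$ because $p_{k-1}^{-1}\alpha_{i_k}=\mu_{k-1}^{-1}\gamma_k>0$. By the cover condition, the second case occurs $\ell(w)-\ell(v)$ times. The first case therefore occurs $\ell(v)$ times, and must lower the length each time. Thus $p_k=\min\{p_{k-1},s_{i_k}p_{k-1}\}$ for all $k$, as required.

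Let $A_k:=\{\mu_kB\}$ if $\mu_k=\mu_{k-1}$, and otherwise let $A_k$ be the unique Pl\"ucker-nonnegative arc of $E(\mu_{k-1},\mu_k)$. For $0\le k\le m$, define
$$
Z_k:=\{L\in BwB/B: L^{(l)}\in A_l\text{ for all }l>k\}.
$$
Every $L\in Z_k$ has $\mu_k(L)=\mu_k$, by Lemma \ref{walls} (or Lemma \ref{vertices} when $k=m$). In particular $Z_0\subseteq R_{v,w}$. By the previous paragraph, $Z_0$ contains every point of $R_{v,w}$ which satisfies the conditions. So it contains both $F$ and $C_{v,w}$. Since $C_{v,w}$ is a connected component of $R_{v,w}$, it remains to prove that $Z_0$ is connected.

The Schubert cell $Z_m$ is connected. Suppose that $Z_k$ is connected, where $k\ge1$, and consider
$$
f:Z_k\to U_{\gamma_k}\mu_kB/B,\qquad L\mapsto L^{(k)}.
$$
Then $Z_{k-1}=f^{-1}(A_k)$. The map $f$ is continuous, since in $V_i$ it is induced by a fixed linear map, the projection to the weight spaces on which $\tau_k$ equals $\pair{\mu_k\omega_i}{\tau_k}$. If the target of $f$ is a point, then this point is $F^{(k)}\in A_k$, and $Z_{k-1}=Z_k$.

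Otherwise, $U_{\gamma_k}\cong\R$ acts simply transitively on the target. This group is contained in $B$, and in $U^{z_l}$ for all $l\ge k$ because $z_l^{-1}\gamma_k<0$. By Lemma \ref{walls}, it preserves $Z_k$ and commutes with $f$. Hence $Z_k\cong\R\times f^{-1}(\mu_kB)$, with $f$ the first projection. The fiber is therefore connected, and so is $Z_{k-1}\cong A_k\times f^{-1}(\mu_kB)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Statement \ref{crit_tnn} implies \ref{crit_interval} by Lemma \ref{cell_matroid}, and implies \ref{crit_curves} because $\cB^{\ge0}$ is closed and $T_{>0}$-stable. For the converses, let $F\in R_{v,w}$.

\ref{crit_interval} $\Rightarrow$ \ref{crit_tnn}: By Lemma \ref{vertices}, we have $M(F)=[v,w]$. Any $L\in C_{v,w}$ has the same matroid, so $\mu_k(F)=\mu_k(L)$ for all $k$ by Lemma \ref{vertices}\ref{vert_max}. Hence $F$ satisfies the cover condition of Proposition \ref{path}. Each $F^{(k)}$ is Pl\"ucker nonnegative because $F$ is, so the proposition applies.

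\ref{crit_curves} $\Rightarrow$ \ref{crit_tnn}: Each $F^{(k)}$ lies on a $T$-stable curve, so it is totally nonnegative. By Lemmas \ref{walls} and \ref{curves}, the conditions of Proposition \ref{path} hold.
\end{proof}

\begin{cor}\label{edge_test}
The sets $\cB^{\ge0}$ and $\cB^{\Delta\ge0}$ agree on the closed Richardson variety indexed by $[v,w]$ if and only if every balanced edge in $[v,w]$ is a cover. In particular, $\cB^{\ge0}=\cB^{\Delta\ge0}$ if and only if every balanced edge of $W$ is a cover.
\end{cor}

\begin{proof}
By Lemma \ref{curves}, a balanced edge $(u,u')$ which is not a cover gives a point of $R_{u,u'}$ in $\cB^{\Delta\ge0}\setminus\cB^{\ge0}$. Conversely, let $F$ be a Pl\"ucker-nonnegative point of the closed Richardson variety. By Lemmas \ref{walls} and \ref{curves}, every pair $(\mu_{k-1}(F),\mu_k(F))$ with distinct entries is a balanced edge in $M(F)\subseteq[v,w]$. If these are all covers, then $F$ is totally nonnegative by Proposition \ref{path}.
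\end{proof}

\section{Balanced edges vs.\ covers}\label{sec_balanced}

\noindent In this section we show that every balanced edge is a cover in type $C$, and that this fails in all types other than $A$ and $C$.

\subsection{Type $C$}
For $\SL_N$ with its standard pinning and standard basis $e_1,\dots,e_N$, induction on length gives
\begin{equation}\label{signs}
\ol ue_p=(-1)^{c_u(p)}e_{u(p)},\qquad\text{where }c_u(p):=\#\{q<p:u(q)>u(p)\}.
\end{equation}
Embed $\Sp_{2n}$ in $\SL_{2n}$ as in \cite[Sections 2 and 3]{BBEG}, so that its pinning consists of $\phi_i\phi_{2n-i}$ for $i<n$, together with $\phi_n$. Put $p^*:=2n+1-p$. Then $W$ is the group of permutations in $\mathfrak S_{2n}$ commuting with $*$. Reduced words in $W$ expand to reduced words in $\mathfrak S_{2n}$. Hence \eqref{signs} also holds for $\Sp_{2n}$, and the number of inversions in $\mathfrak S_{2n}$ is strictly increasing along the Bruhat order of $W$.

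\begin{prop}\label{typeC}
In type $C_n$, every balanced edge is a cover.
\end{prop}

\begin{proof}
Let $(u,u')$ be balanced, with $u'=us_\beta$. The reflection $s_\beta$ exchanges two positions $a<b$ with $u(a)<u(b)$, exchanges $b^*$ and $a^*$, and fixes all positions outside $S:=\{a,b,a^*,b^*\}$. The element $g:=\ol u^{-1}\ol{u'}$ lies in $G_\beta$ and represents $s_\beta$. Therefore $ge_p=e_p$ for $p\notin S$, and $g^2e_a=-e_a$. By \eqref{signs}, this says that
\begin{gather}
c_{u'}(p)\equiv c_u(p)\pmod 2\quad\text{ for all }p\notin S,\label{parity_outside}\\
c_u(a)+c_u(b)+c_{u'}(a)+c_{u'}(b)\ \text{ is odd}.\label{parity_inside}
\end{gather}
Put $R:=\{p:a<p<b,\ u(a)<u(p)<u(b)\}$. For $p\ne a,b$, exchanging positions $a$ and $b$ raises $c_u(p)$ by one if $p\in R$, and does not change it otherwise. If $b=a^*$, then \eqref{parity_outside} gives $R=\emptyset$. So $u'$ has one more inversion than $u$, and the edge is a cover.

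Now suppose that $b\ne a^*$. Taking both exchanges into account, \eqref{parity_outside} says that $R\setminus S$ is stable under $*$. We distinguish two cases.

First suppose that the rectangle $[a,b]\times[u(a),u(b)]$ is disjoint from its image under $*$. Then $R\setminus S$ is empty, and $a^*,b^*\notin R$, so $R=\emptyset$. Each of the two exchanges therefore creates exactly one inversion, and $\ell(u')-\ell(u)\le2$. This difference is odd, so the edge is a cover.

Otherwise, $a\le n<b$ and $u(a)\le n<u(b)$. Replacing $(a,b)$ by $(b^*,a^*)$ if necessary, we may assume that $a<b^*<b<a^*$. We compute the contribution of each position $q$ to the sum in \eqref{parity_inside}. A position $q\notin S$ contributes an odd number exactly when $q\in R$, and $|R\setminus S|$ is even. Among the positions in $S$, only $a$ and $b^*$ can contribute. Since
$$
u(a),u(b^*)\le n<u(b)\qquad\text{and}\qquad u'(b)\le n<u'(a),u'(b^*),
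$$
each contributes one to $c_{u'}(b)$ and nothing else. The sum is thus even, contradicting \eqref{parity_inside}.
\end{proof}

\subsection{The other finite types}
All of our balanced edges come from the following construction.

\begin{lem}\label{construction}
Let $\alpha$ be a simple root and $y\in W$. Suppose that
\begin{enumerate}
\item\label{con_positive} $y^{-1}\delta>0$ for $\delta=\alpha$, and for every positive root $\delta$ orthogonal to $\alpha$; and
\item\label{con_parity} $\rho^\vee-y\rho^\vee\in2Q^\vee+\Z\alpha^\vee$.
\end{enumerate}
Then the edge $(e,s_\beta)$ is balanced, where $\beta:=y^{-1}\alpha$.
\end{lem}

\begin{proof}
Take a reduced word $y=s_{i_1}\cdots s_{i_m}$. The positive roots made negative by $y^{-1}$ are $\delta_l:=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$, and $\sum_l\delta_l^\vee=\rho^\vee-y\rho^\vee$. Since $\ol{s_i}^2=\alpha_i^\vee(-1)$, hypothesis \ref{con_parity} gives
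$$
h:=\ol y\cdot\ol{y^{-1}}=\prod_l\delta_l^\vee(-1)\in G_\alpha.
$$
Define reflections by $r_0:=s_\alpha$ and $r_l:=s_{i_l}r_{l-1}s_{i_l}$, so that $r_m=s_\beta$. By \ref{con_positive}, $\delta_l$ is neither proportional nor orthogonal to $\alpha$. Hence $s:=s_{i_l}$ does not commute with $r_{l-1}$, and so $\ell(r_l)=\ell(r_{l-1})\pm2$ by the exchange condition. It follows that $\ol{r_l}$ equals $\ol s\,\ol{r_{l-1}}\,\ol s$ or $\ol s^{-1}\ol{r_{l-1}}\,\ol s^{-1}$. These two elements are conjugate by $\ol s^2\in T$. Also, the map $g\mapsto\ol sg\ol s$ takes $T$-conjugate elements to $T$-conjugate elements. By induction, $\ol{s_\beta}$ is $T$-conjugate to
$$
\ol{y^{-1}}\,\ol{s_\alpha}\,\ol y=\ol y^{-1}(h\ol{s_\alpha})\ol y\in G_\beta.
$$
As $T$ normalizes $G_\beta$, we get $\ol{s_\beta}\in G_\beta$.
\end{proof}

\begin{prop}\label{finite_edges}
In every finite type other than $A$ and $C$, some balanced edge is not a cover.
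\end{prop}

\begin{proof}
The Dynkin diagram contains $D_4$, $B_3$, or $G_2$. Let $c$ be the central vertex of this subdiagram in the first two cases, and its long vertex in the third. Let $N$ be the set of its other vertices, which are pairwise nonadjacent. Put $b:=\prod_{i\in N}s_i$ and $\sigma:=\sum_{i\in N}\alpha_i^\vee$. In all three cases,
$$
\pair{\alpha_i}{\alpha_c^\vee}=-1\ \text{ for }i\in N,\qquad\text{and}\qquad\pair{\alpha_c}{\sigma}=-3.
$$
We apply Lemma \ref{construction} with $\alpha=\alpha_c$ and $y=bs_c$. The positive coroots made negative by $y^{-1}$ are the $\alpha_i^\vee$ for $i\in N$, and $b\alpha_c^\vee=\alpha_c^\vee+\sigma$. Each pairs negatively with $\alpha_c$, and their sum is $\alpha_c^\vee+2\sigma$. So both hypotheses hold. The resulting root $\beta$ has $\beta^\vee=s_c(\alpha_c^\vee+\sigma)=2\alpha_c^\vee+\sigma$. It is not simple, so $(e,s_\beta)$ is not a cover.
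\end{proof}

\begin{eg}
In type $D_4$, the root $\beta$ above is the highest root. Let $e_1,\dots,e_4,e_{4^*},\dots,e_{1^*}$ be the extremal weight vectors of the vector representation. The flags on the Pl\"ucker-nonnegative arc of $E(e,s_\beta)$ begin with
$$
\langle e_1+te_{2^*}\rangle\subset\langle e_1+te_{2^*},\ e_2+te_{1^*}\rangle,\qquad t>0.
$$
The nonzero minors of the plane, in rows $12$, $11^*$, $22^*$, and $2^*1^*$, are $1$, $t$, $-t$, and $t^2$. The middle two have weight zero, so the Pl\"ucker coordinates do not detect the negative sign.
\end{eg}

\subsection{Infinite types}
Here we need balanced edges whose curves are not contracted by $\pi$.

\begin{prop}\label{infinite_edges}
Let $G$ have infinite type, and let $\alpha$ be any simple root. Then there is a balanced edge $(e,s_\beta)$ such that the coefficient of $\alpha$ in $\beta$ is at least $3$.
\end{prop}

\begin{proof}
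The orbit $O:=W\alpha$ is infinite. Otherwise, an element $\theta\in O$ of maximal height would be a positive root whose pairings with the simple coroots are nonnegative and not all zero. By \cite[Theorem 4.3]{Kac}, this happens only in finite type. Since all roots in $O$ have the same length, $\pair{\gamma}{\delta^\vee}=\pair{\delta}{\gamma^\vee}$ for $\gamma,\delta\in O$.

We claim that $|\pair\gamma{\delta^\vee}|\ge2$ for some $\gamma\ne\pm\delta$ in $O$. Suppose not. Finitely many coroots of elements of $O$ span all such coroots, and the pairings of $O$ with them are bounded. So there are distinct $\gamma,\delta\in O$ having equal pairings with all coroots of elements of $O$. Then $\pair\gamma{\delta^\vee}=2$ and $\gamma\ne\pm\delta$, a contradiction.

Acting by $W$, we may take $\delta=\alpha$. After negating $\gamma$ and applying $s_\alpha$ if necessary, we obtain a positive root $\gamma\in O$ with $p:=-\pair\gamma{\alpha^\vee}\ge2$. Choose such a root of minimal height. Define a strictly increasing sequence by $c_0:=0$, $c_1:=1$, and $c_{m+1}:=pc_m-c_{m-1}$. The roots $\alpha,s_\alpha\gamma,s_\alpha s_\gamma\alpha,\dots$ and $\gamma,s_\gamma\alpha,s_\gamma s_\alpha\gamma,\dots$ are then
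\begin{equation}\label{dihedral}
c_{m+1}\alpha+c_m\gamma\qquad\text{and}\qquad c_m\alpha+c_{m+1}\gamma\qquad(m\ge0),
\end{equation}
respectively, and the same formulas hold for their coroots.

Next we show that
\begin{equation}\label{antidominant}
\pair\delta{\gamma^\vee}\le0\quad\text{ for every positive root $\delta$ orthogonal to $\alpha$}.
\end{equation}
If this fails for $\delta$, then $s_\delta\gamma$ has smaller height than $\gamma$ and the same pairing with $\alpha^\vee$. By minimality it is a negative root. It is not $-\alpha$, so it has a negative coefficient at some simple root other than $\alpha$. Since $s_\delta$ fixes $\alpha$, it makes all of the positive roots $c_m\alpha+c_{m+1}\gamma$ negative. This is impossible, as $s_\delta$ has finite length.

The group $W$ acts on the finite set $(\rho^\vee+Q^\vee)/2Q^\vee$. We can therefore choose $N\ge1$ so that $y:=(s_\gamma s_\alpha)^N$ satisfies $\rho^\vee-y\rho^\vee\in2Q^\vee$. Telescoping along the $2N$ factors of $y$ writes $\rho^\vee-y\rho^\vee$ as a positive combination of coroots of the roots \eqref{dihedral}. It is thus a nonnegative combination of $\alpha^\vee$ and $\gamma^\vee$. For $\delta$ as in \eqref{antidominant}, we obtain
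$$
\pair{y^{-1}\delta}{\rho^\vee}=\pair\delta{y\rho^\vee}\ge\pair\delta{\rho^\vee}>0,
$$
so $y^{-1}\delta>0$. Finally, $\beta:=y^{-1}\alpha=c_{2N+1}\alpha+c_{2N}\gamma$ is positive, and $c_{2N+1}\ge3$. Lemma \ref{construction} completes the proof.
\end{proof}

\section{Total positivity vs.\ Pl\"ucker positivity}\label{sec_partial}

\noindent In this section we prove Theorems \ref{thm_nonnegative} and \ref{thm_positive}. We need two more lemmas, which concern boundary cells that the Pl\"ucker coordinates do not detect.

\begin{lem}\label{crossing}
Let $w\in W^J$ and $j\in J$ satisfy $[s_j,w]W_J=[e,w]W_J$. Then $BwP/P$ contains a Pl\"ucker-nonnegative flag with matroid $[e,w]W_J$ which is not totally nonnegative.
\end{lem}

\begin{proof}
Take $F\in C_{s_j,w}$, scale its Pl\"ucker coordinates to be nonnegative, and put $F_t:=x_j(-t)F\in BwB/B$. For $k\in K$, the coordinates indexed by $[e,w]\omega_k$ are positive at $F$, and hence at $F_t$ for small $t>0$. The other coordinates indexed by $W\omega_k$ vanish on $BwB/B$. Thus $\pi(F_t)$ is Pl\"ucker nonnegative, with matroid $[e,w]W_J$.

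By Lemma \ref{cell_matroid}, we have $\Delta_{\omega_j}(F)=0$, while $\Delta_{s_j\omega_j}(F)$ and $\Delta_{w\omega_j}(F)$ are positive. Since $w\omega_j$ is the lowest weight occurring in the line of $V_j$ determined by $F$, we get
$$
\Delta_{\omega_j}(F_t)=-t\Delta_{s_j\omega_j}(F)<0\qquad\text{and}\qquad\Delta_{w\omega_j}(F_t)=\Delta_{w\omega_j}(F)>0.
$$
So $F_t\notin\cB^{\ge0}$. As $w\in W^J$, it follows that $\pi(F_t)\notin X^{\ge0}$.
\end{proof}

\begin{lem}\label{facet}
Let $G$ have finite type, and let $w$ be the longest element of $W^J$. Suppose that $J\ne\emptyset$, and that $[s_j,w]W_J\ne W$ for every $j\in J$. Then $G$ has type $A$ and $K$ consists of consecutive integers.
\end{lem}

\begin{proof}
Let $w_0$ and $w_{0,J}$ be the longest elements of $W$ and $W_J$, so that $w=w_0w_{0,J}$. Define an involution $j\mapsto j'$ of $J$ by $w_{0,J}\alpha_j=-\alpha_{j'}$. For a root $\gamma$, let $\gamma_i$ denote the coefficient of $\alpha_i$.

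Fix $j\in J$, and choose $u\in W^J$ with $uW_J\cap[s_j,w]=\emptyset$. Since $u\le w$, we have $u\in W_{I\setminus\{j\}}$ and $us_j\not\le w$. The element $w_0u$ is maximal in its coset, so $w_0u=aw_{0,J}$ with $a\in W^J$. Multiplication by $w_0$ reverses the Bruhat order, so
$$
w_{0,J}\not\le w_0us_j=a\cdot(s_{j'}w_{0,J}).
$$
This factorization is length-additive. If $s_{j'}$ occurred in $a$, we would obtain a reduced word for $w_{0,J}$ as a subword. Hence $a\in W_{I\setminus\{j'\}}$.

Let $\gamma$ be a positive root with full support. Then $(u\gamma)_j=\gamma_j>0$, so $aw_{0,J}\gamma=w_0u\gamma$ is negative. As $a$ does not change the coefficient of $\alpha_{j'}$, we get $(w_{0,J}\gamma)_{j'}\le0$. On the other hand, $w_{0,J}\gamma$ has the same coefficients as $\gamma$ on $K\ne\emptyset$, so it is positive. Letting $j$ vary, we conclude that
\begin{equation}\label{truncation}
w_{0,J}\gamma=\sum_{k\in K}\gamma_k\alpha_k\quad\text{ for every positive root $\gamma$ with full support}.
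\end{equation}
Roots have connected support, so $K$ is connected.

We can pass from the root $\sum_{i\in I}\alpha_i$ to the highest root $\theta$ through roots, adding one simple root at a time. If $\alpha_i$ is added at some step, then subtracting two instances of \eqref{truncation} shows that $i\in K$ and $w_{0,J}\alpha_i=\alpha_i$. For $j\in J$, we then have $\pair{\alpha_i}{\alpha_j^\vee}=-\pair{\alpha_i}{\alpha_{j'}^\vee}$. Both pairings are nonpositive, so $i$ has no neighbor in $J$.

Now choose adjacent vertices $j\in J$ and $k\in K$. Neither $\alpha_j$ nor $\alpha_k$ is ever added, so $\theta_j=\theta_k=1$. By the list of highest roots, two adjacent coefficients equal $1$ only in type $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}]
Suppose that \ref{pos_list} holds. If $K=I$, then \ref{pos_signs} follows from Theorem \ref{thm_criterion}, and \ref{pos_cells} from Lemma \ref{cell_matroid}. In the type $A$ case, both follow from Theorem \ref{typeA}. The flags in the cell $X^{>0}$ have matroid $W$, so they are Pl\"ucker positive. Any Pl\"ucker-positive flag is then totally nonnegative by \ref{pos_signs}, and lies in $X^{>0}$ by \ref{pos_cells}. This proves \ref{pos_equal}.

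Suppose that \ref{pos_list} fails. By Lemma \ref{facet}, we have $[s_j,w]W_J=W$ for some $j\in J$, where $w$ is the longest element of $W^J$. The cell $C^K_{s_j,w}$ is disjoint from $X^{>0}$ and consists of Pl\"ucker-positive flags, so \ref{pos_equal} and \ref{pos_cells} fail. By Lemma \ref{crossing}, some Pl\"ucker-positive flag is not totally nonnegative, so \ref{pos_signs} fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonnegative}]
Equality holds in the type $A$ case by Theorem \ref{typeA}, and in the type $C$ case by Proposition \ref{typeC} and Corollary \ref{edge_test}. Consider the remaining cases of finite type. If $K\ne I$, equality fails by Lemmas \ref{facet} and \ref{crossing}. If $K=I$, it fails by Proposition \ref{finite_edges} and Corollary \ref{edge_test}.

Now let $G$ have infinite type. Fix $k\in K$, and take $\beta$ as in Proposition \ref{infinite_edges} with $\alpha=\alpha_k$. By Lemma \ref{curves}, projecting a point of $E(e,s_\beta)$ gives $F\in X^{\Delta\ge0}$ with $M(F)=W_J\cup s_\beta W_J$. Put $\lambda:=\sum_{l\in K}\omega_l$. The coefficient of $\alpha_k$ in $\lambda-s_\beta\lambda=\pair\lambda{\beta^\vee}\beta$ is at least $3$. In particular, $s_\beta\notin W_J$.

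Suppose that $F$ lies in a cell $C^K_{v,w}$, so that $[v,w]W_J=W_J\cup s_\beta W_J$. Since $W_J$ is a lower order ideal, we have $v\in W_J$ and $w\notin W_J$. A maximal chain in $[v,w]$ then contains a cover $(u,u')$ with $u\in W_J$ and $u'\in s_\beta W_J$. Deleting one letter from a reduced word for $u'$ gives a reduced word for $u$, so $u'=as_lb$ with $a,b\in W_J$ and $l\in K$. Therefore
$$
\lambda-s_\beta\lambda=\lambda-u'\lambda=a\alpha_l,
$$
in which $\alpha_k$ has coefficient at most $1$. This contradiction shows that $F\notin X^{\ge0}$.
\end{proof}

\section{Schubert cells in type $A$}\label{sec_schubert}

\noindent In this section we prove Theorem \ref{thm_schubert}, so let $W=\mathfrak S_n$. We write $[i]:=\{1,\dots,i\}$, and we let $u[i]$ and $u[i,l]$ be the images under $u$ of $[i]$ and $\{i,\dots,l\}$. Sets of equal size are compared entrywise after sorting. Recall that $u\le w$ if and only if $u[i]\le w[i]$ for all $i$, and that it suffices to check this at the descents $i$ of $u$ \cite[Theorem 2.6.3]{BB}.

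\begin{lem}\label{pattern_lemma}
Let $w\in W^J$ and $j\in J$. Then $[s_j,w]W_J=[e,w]W_J$ if and only if \eqref{pattern} holds for some $a<j$ and $b>j+1$.
\end{lem}

\begin{proof}
Suppose that \eqref{pattern} holds. Given $u\le w$ with $u\not\ge s_j$, it suffices to show that $us_j\le w$, and for this we need only check that $us_j[j]\le w[j]$. We have $u[j]=[j]$. From $u\le w$ and \eqref{pattern}, we get
$$
u(j+1)\le\max w[j+1]=\max w[j],\qquad u(j)\ge\min w[j,n]=\min w[j+1,n]=:p.
$$
The set $us_j[j]$ is obtained from $[j]$ by removing $u(j)$ and adding $u(j+1)$. Since $p\notin w[j]$, the $i$th smallest element of $w[j]$ is at least $i+1$ for $p\le i\le j$. Together with the displayed inequalities, this gives $us_j[j]\le w[j]$.

Now suppose that there are no such $a$ and $b$. Since $w(j)<w(j+1)$, either $w(j+1)=\max w[j+1]$ or $w(j)=\min w[j,n]$. Conjugation by $w_0$ exchanges the two cases, so we assume the first. Let $l$ be the least element of $K\cup\{n\}$ exceeding $j$, so that $j<w(j+1)<\dots<w(l)$. Let $u$ be the permutation with $u[l]=[j]\cup w[j+1,l]$ and no descent other than $l$. Then $u\le w$. If $y\in uW_J$ and $y\le w$, then $y[l]=u[l]$ and $\max y[j]\le\max w[j]<w(j+1)$. This forces $y[j]=[j]$, so $y\not\ge s_j$. Hence $u\notin[s_j,w]W_J$.
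\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_schubert}]
If the pattern occurs, apply Lemmas \ref{pattern_lemma} and \ref{crossing}. Suppose that it does not. Then $[s_i,w]W_J\ne[e,w]W_J$ for every $i\in I$: for $i\in J$ this is Lemma \ref{pattern_lemma}, and for $i\in K$ the left-hand side omits $e$. Put
$$
S:=\{L\in(BwP/P)\cap X^{\Delta\ge0}:M(L)=[e,w]W_J\}.
$$
By Lemma \ref{cell_matroid}, we have $S\cap X^{\ge0}=C^K_{e,w}$. This cell is therefore closed in $S$. It is also open in $S$, since it is open in $BwP/P$.

Let $D$ be the matrix with ones on the superdiagonal and zeros elsewhere, and put $g:=\exp(D)$. On exterior powers, $D$ acts by lowering one index by $1$ in all possible ways. So the minor of $g$ with rows $A$ and columns $A'$ is positive if $A\le A'$, and zero otherwise. Since $\Delta_{w[k]}$ does not vanish on $BwP/P$ for $k\in K$, the Cauchy--Binet identity shows that $g$ maps $(BwP/P)\cap X^{\Delta\ge0}$ into $S$.

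Let $F\in(BwP/P)\cap X^{\Delta\ge0}$. The path $g\exp(-t\rho^\vee)F$, for $t\in\R$, lies in $S$. As $t\to+\infty$, it converges to $g\cdot wP\in S$. This limit is totally nonnegative, because totally nonnegative matrices preserve $X^{\ge0}$. Hence the whole path lies in $C^K_{e,w}$. Applying $\exp(t\rho^\vee)\in T_{>0}$, we find that $\exp(e^tD)F\in X^{\ge0}$ for all $t$. Letting $t\to-\infty$ gives $F\in X^{\ge0}$.
\end{proof}

\end{document}
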